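\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\core}{\operatorname{core}}
\newcommand\Def[1]{\textbf{#1}}

\title{Helly and Carath\'eodory with Tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Helly's Theorem remains true if the common point may miss $k$ of the sets, at
the price of a larger Helly number. We determine this number up to an absolute
constant factor for all $k$ and all dimensions $d\ge3$: it lies between
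$\frac14\binom{k+d}{d-1}$ and $6\binom{k+d}{d-1}$. For fixed $d$ the order is
thus $k^{d-1}$, while the bound of Montejano--Oliveros (2011) has order $k^d$.
The proof runs a matroid exchange argument on products of linear forms.

In the plane we prove the bound $\binom{k+3}{2}$ proposed by Eckhoff (2003) and
improve it to $O(k\log k)$. We also determine the B\'ar\'any--Perles
Carath\'eodory number of the $k$-core up to an absolute constant factor in all
dimensions $d\ge4$, and up to a logarithmic factor for $d=3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Helly's Theorem says that $d+1$ sets suffice to certify that a finite family of
convex sets in $\RR^d$ has no common point. It is natural to ask how large the
certificate must be when a few exceptions are allowed.

Families are finite and may have repeated members. A family intersects with
\Def{tolerance} $k$ if some point lies in all but at most $k$ of its members.
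The \Def{tolerant Helly number} $h(d,k)$ is the least $h$ with the following
property: a family of convex sets in $\RR^d$ intersects with tolerance $k$
whenever all its subfamilies with at most $h$ members do. So $h(d,0)=d+1$.
Montejano and Oliveros bounded $h(d,k)$ by the \Def{Erd\H{o}s--Gallai number}
$\eta(d+1,k+1)$. This is the largest number of non-isolated vertices in a
$(d+1)$-uniform hypergraph that is edge-critical with transversal number $k+1$.
Together with Tuza's estimate this gives the following.

\begin{theorem}[{\cite{MO,Tuza}}]\label{thm:MO}
For all $d\ge1$ and $k\ge0$,
\[
  h(d,k)\ \le\ \eta(d+1,k+1)\ \le\ \binom{k+d+1}{d}+\binom{k+d}{d}.
\]
\end{theorem}

See~\cite{KimLew} for topological and colorful versions. Adding a new vertex to
each $d$-subset of a $(k+d)$-set shows that $\eta(d+1,k+1)\ge\binom{k+d}{d}$.
Hence, for fixed $d$, the hypergraph approach cannot give less than order
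$k^d$. Our main result is that convex sets do better, and by exactly one power
of $k$.

\begin{theorem}\label{thm:main}
For all $d\ge3$ and $k\ge0$,
\[
  \frac14\binom{k+d}{d-1}\ \le\ h(d,k)\ \le\ 6\binom{k+d}{d-1}.
\]
The lower bound is witnessed by families of open halfspaces.
\end{theorem}

When $k=O(d)$, the upper bound has the same order as that of
Theorem~\ref{thm:MO}. It saves a factor of order $k/d$ beyond this range.

The planar case has a history of its own. With $m=k+1$, Eckhoff~\cite{Eckhoff}
asked whether $h(2,k)\le\binom{m+2}{2}$. The case $m=2$ is due to Nadler and to
Perles. Jobson, K\'ezdy, and Lehel~\cite{JKL} settled $m=3,4$ and showed that
the general case would follow from a conjecture of Szemer\'edi and
Petruska~\cite{SP} on $3$-uniform hypergraphs. K\'ezdy and Lehel~\cite{KL}
proved that conjecture asymptotically. We answer Eckhoff's question for all $m$
and show that the truth is almost linear.

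\begin{theorem}\label{thm:plane}
Let $m=k+1\ge2$. Then
\[
  4m-2\ \le\ h(2,k)\ \le\ \min\Big\{\binom{m+2}{2},\ m(2\ln m+3)\Big\}.
\]
\end{theorem}

Carath\'eodory's Theorem has a tolerant version as well. The \Def{$k$-core} of
a finite set $X\subset\RR^d$ is
\[
  \core_k X\ :=\ \bigcap_{Z\subseteq X,\ |Z|\le k}\conv(X\setminus Z).
\]
B\'ar\'any and Perles~\cite{BP} introduced its \Def{Carath\'eodory number}
$f(d,k)$, the least $f$ such that every point of $\core_kX$ lies in the
$k$-core of a subset of $X$ with at most $f$ points. They proved that it is
finite, that $f(2,k)=3(k+1)$, and that
$f(d,1)=\max\{2(d+1),\,1+d+\lfloor d^2/4\rfloor\}$. B\'ar\'any and
Kalai~\cite[Problem~7.4]{BK} ask for the next cases, $f(d,2)$ and $f(3,k)$.

\begin{theorem}\label{thm:core}
For all $d\ge4$ and $k\ge0$,
\[
  \frac14\binom{k+d-1}{d-2}\ \le\ f(d,k)\ \le\ 6\binom{k+d-1}{d-2}.
\]
Moreover, $4(k+1)\le f(3,k)\le(k+1)(2\ln(k+1)+4)$, and $f(3,k)=4(k+1)$ for
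$k\le3$.
\end{theorem}

To our knowledge, the order of growth in $k$ was not known for $h(d,k)$ with
any $d\ge2$, nor for $f(d,k)$ with any $d\ge3$. We do not obtain exact formulas,
and a logarithmic gap remains for $h(2,k)$ and $f(3,k)$.

Our argument has a parallel in the treatment by Loho and Sanyal~\cite{LS} of the
Kalai--Meshulam Theorem~\cite{KM}. They phrase its hypothesis in terms of bases
and cocircuits. This lets B\'ar\'any's improvement step~\cite{Barany} run on a
matroid, since every obstruction offers an element that can be exchanged in. We
apply a similar step to a linear matroid and follow \emph{all} available exchanges at
once. The outcome is a spanning set of a space of polynomials, whose dimension
can be counted. Doing this in a slice of a vertex figure saves the power of $k$.

Two ingredients are borrowed. The lexicographic sweep in
Lemma~\ref{lem:span} is that of Wegner~\cite{Wegner} and of Lov\'asz's proof of
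the Colorful Helly Theorem~\cite{Barany}. The triangular dimension count in
Proposition~\ref{prop:packing} is modelled on the skew set-pair
inequality~\cite{Frankl} and is related to Clarkson's bound on local minima of
arrangements~\cite{Clarkson}.

Section~\ref{sec:upper} contains the upper bounds on $h(d,k)$.
Section~\ref{sec:lower} gives the constructions and the application to cores.
Section~\ref{sec:end} collects some questions.

\section{Critical families and exchanges}\label{sec:upper}

\subsection{Tight points and packings}

Throughout, $m=k+1$. For a family $\F$ of convex sets in $\RR^d$ and a point
$x$, let
\[
  M(x)\ :=\ \{C\in\F: x\notin C\}
\]
be the members that \Def{miss} $x$, and let $M(Y):=\bigcup_{y\in Y}M(y)$. The
family is \Def{$m$-deep} if $|M(x)|\ge m$ for all $x\in\RR^d$. It is
\Def{$m$-critical} if, in addition, no proper subfamily is $m$-deep. Thus
$h(d,k)$ is the largest size of an $m$-critical family in $\RR^d$.

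A point $y$ is \Def{tight} if $|M(y)|=m$. An $m$-deep family remains $m$-deep
after deleting $C$ if and only if $C$ misses no tight point. Hence
\begin{equation}\label{eq:critical}
  \text{an $m$-deep family is $m$-critical}\iff
  \text{every member misses a tight point.}
\end{equation}
These tight points play the role that fundamental cocircuits play for a basis.

Let $Y$ be a finite set of tight points. A member is \Def{private} to $y\in Y$
if it misses $y$ and contains $Y\setminus y$. For $1\le\ell\le m$, we call $Y$
an \Def{$\ell$-packing} if each of its points has at least $\ell$ private
members. Let $p(\ell)$ be the largest size of an $\ell$-packing. It suffices to
bound these numbers.

\begin{lemma}\label{lem:layers}
If $\F$ is $m$-critical, then $|\F|\le p(1)+p(2)+\dots+p(m)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:critical} there is a finite set $Y_0$ of tight points with
$M(Y_0)=\F$. Put
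\[
  g(j)\ :=\ \max_{Y\subseteq Y_0}\big(|M(Y)|-j|Y|\big).
\]
Then $g(0)=|\F|$, and $g(m)=0$ because $|M(Y)|\le m|Y|$. Let $Y$ be an
inclusion-minimal maximizer for $j=\ell-1$. Removing any point from $Y$ lowers
$|M(Y)|$ by more than $\ell-1$, so $Y$ is an $\ell$-packing. Therefore
\[
  g(\ell)\ \ge\ |M(Y)|-\ell|Y|\ =\ g(\ell-1)-|Y|\ \ge\ g(\ell-1)-p(\ell).
\]
Now sum over $\ell=1,\dots,m$.
\end{proof}

The next observation supplies the elements for our exchanges.

\begin{lemma}\label{lem:supply}
Let $Y$ be an $\ell$-packing of an $m$-deep family, let $y\in Y$, and let
$q\in\conv(Y\setminus y)$. Then at least $\ell$ members contain $y$ and miss
$q$. In particular, $y\notin\conv(Y\setminus y)$.
\end{lemma}

\begin{proof}
The members private to $y$ contain $q$. So at most $m-\ell$ members miss both
$y$ and $q$, whereas at least $m$ members miss $q$.
\end{proof}

\subsection{Products of linear forms}

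The hypothesis of the following lemma says that the sets missing any given point
meet every cocircuit of a linear matroid.

\begin{lemma}\label{lem:span}
Let $r\ge1$, let $\Pi\subset\RR^{r-1}$ be compact and convex, and let
$(D_i)_{i\in I}$ be a finite family of compact convex subsets of $\Pi$. Let
$(\lambda_i)_{i\in I}$ be linear forms on a finite-dimensional real vector space
$V$. Assume that $\{\lambda_i: x\notin D_i\}$ spans $V^*$ for every $x\in\Pi$.
For $\sigma\subseteq I$ write
\[
  \Pi_\sigma:=\Pi\cap\bigcap_{i\in\sigma}D_i
  \qquad\text{and}\qquad
  \lambda_\sigma:=\prod_{i\in\sigma}\lambda_i .
\]
Then every form of degree $r$ on $V$ lies in the ideal $J$ generated by those
$\lambda_\sigma$ for which $|\sigma|\le r$ and $\Pi_\sigma=\varnothing$.
\end{lemma}

\begin{proof}
Let $R_j$ be the space of forms of degree $j$ on $V$. We show that
\begin{equation}\label{eq:claim}
  \lambda_\sigma R_{r-|\sigma|}\ \subseteq\ J
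  \qquad\text{whenever }|\sigma|\le r .
\end{equation}
The case $\sigma=\varnothing$ is the assertion of the lemma.

If $\Pi_\sigma=\varnothing$, then~\eqref{eq:claim} holds by definition.
Otherwise let $x_\sigma$ be the lexicographically smallest point of
$\Pi_\sigma$. Only finitely many such points occur, and we use downward
induction on $x_\sigma$.

The convex set $\{x\in\Pi: x<_{\mathrm{lex}}x_\sigma\}$ and the sets $D_i$ with
$i\in\sigma$ have no common point. By Helly's Theorem in $\RR^{r-1}$, at most
$r$ of these sets already have no common point. The first set is among them,
since the others contain $x_\sigma$. So there is $\sigma'\subseteq\sigma$ with
$|\sigma'|\le r-1$ and $x_{\sigma'}=x_\sigma$. As
$\lambda_\sigma R_{r-|\sigma|}\subseteq\lambda_{\sigma'}R_{r-|\sigma'|}$, we may
assume $|\sigma|\le r-1$.

The forms $\lambda_i$ with $x_\sigma\notin D_i$ span $R_1$, and none of these
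indices belongs to $\sigma$. Hence
\[
  \lambda_\sigma R_{r-|\sigma|}\ =\
  \sum_{i:\ x_\sigma\notin D_i}\lambda_{\sigma\cup i}\,R_{r-|\sigma|-1}.
\]
For each such $i$, either $\Pi_{\sigma\cup i}=\varnothing$ or
$x_{\sigma\cup i}>_{\mathrm{lex}}x_\sigma$. In both cases the summand lies in
$J$.
\end{proof}

In algebraic terms, Lemma~\ref{lem:span} reflects the known bound on the
regularity of the Stanley--Reisner ring of a nerve; compare~\cite{KMreg}. We
apply it once at every point of a packing.

\begin{proposition}\label{prop:packing}
Let $d\ge2$ and $r=d-1$. Every $\ell$-packing $Y$ of an $m$-deep family $\F$ in
$\RR^d$ satisfies
\[
  |Y|\binom{\ell+r-1}{r}\ \le\ 2\binom{m+\ell+r-1}{r}.
\]
\end{proposition}

\begin{proof}
Replace each member $C$ by $\conv(C\cap Y)$. This can only enlarge the sets
$M(x)$, and it leaves $M(y)$ unchanged for $y\in Y$. So the hypotheses persist,
and all members are now compact. Choose a linear function $\varphi$ on $\RR^d$
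that is injective on $Y$, and order $Y$ by the value of $\varphi$.

Assign to each $C\in\F$ a linear form $\lambda_C$ on $\RR^{m+\ell}$ such that any
$m+\ell$ or fewer of them are linearly independent. Let $T_j$ be the space of
forms of degree $j$ on $\RR^{m+\ell}$. For $y\in Y$ put $\F_y:=\F\setminus M(y)$
and
\[
  V_y\ :=\ \{v\in\RR^{m+\ell}:\lambda_C(v)=0\text{ for all }C\in M(y)\}.
\]
Since $y$ is tight, $\dim V_y=\ell$. The forms of any $\ell$ members of $\F_y$
restrict to a basis of $V_y^*$.

Call $\sigma\subseteq\F_y$ with $|\sigma|\le r$ a \Def{lower blocker} at $y$ if
every $y'\in Y$ with $y'<y$ is missed by some member of $\sigma$. Define
\Def{upper blockers} in the same way with $y'>y$. Let $W_y^-\subseteq T_r$ be the
sum of the spaces $\lambda_\sigma T_{r-|\sigma|}$ over all lower blockers
$\sigma$ at $y$, and let $w_y^-$ be the dimension of its restriction to $V_y$.
Define $W_y^+$ and $w_y^+$ from the upper blockers.

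\smallskip\noindent
\emph{Step 1: We have $\sum_{y}w_y^-\le\dim T_r$ and $\sum_yw_y^+\le\dim T_r$.}
Let $y_1<\dots<y_t$ be the points of $Y$. Let $U_i\subseteq T_r$ consist of the
forms that vanish on $V_{y_j}$ for all $j<i$. A lower blocker at $y_i$ has a
member in $M(y_j)$ for each $j<i$, so $W_{y_i}^-\subseteq U_i$. The kernel of
the restriction of $U_i$ to $V_{y_i}$ is $U_{i+1}$. Thus
$w_{y_i}^-\le\dim U_i-\dim U_{i+1}$, and the sum telescopes. The second
inequality follows by reversing the order.

\smallskip\noindent
\emph{Step 2: We have $w_y^-+w_y^+\ge\binom{\ell+r-1}{r}$ for every $y\in Y$.}
The right-hand side is the dimension of the space of forms of degree $r$ on
$V_y$. If $y$ is the first or last point of $Y$, then $\varnothing$ is a blocker
and we are done. Otherwise consider the $r$-dimensional hyperplane
$L=\{x:\varphi(x)=\varphi(y)\}$ and the nonempty polytope
\[
  S\ :=\ L\cap\conv(Y\setminus y).
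\]
By Lemma~\ref{lem:supply}, $y\notin S$. Choose an $(r-1)$-flat $G\subset L$ that
strictly separates $y$ from $S$ within $L$, and let $\pi:S\to G$ be the central
projection from $y$. The sets $\Pi:=\pi(S)$ and $D_C:=\pi(C\cap S)$, for
$C\in\F_y$, are compact and convex.

Let $x\in\Pi$, and let $q$ be the point of $S$ closest to $y$ on the ray from
$y$ through $x$. By Lemma~\ref{lem:supply}, at least $\ell$ members
$C\in\F_y$ miss $q$. Being convex and containing $y$, they miss the whole ray
beyond $q$ as well, so $x\notin D_C$. Their forms span $V_y^*$. Hence
Lemma~\ref{lem:span} applies with $V=V_y$.

It remains to check that every $\sigma\subseteq\F_y$ with $|\sigma|\le r$ and
$\Pi_\sigma=\varnothing$ is a lower or an upper blocker. If it were neither,
there would be points $y'<y<y''$ of $Y$ lying in all members of $\sigma$. The
segment $[y',y'']$ meets $L$ in a point $q'\in S$ that also lies in all members
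of $\sigma$. Then $\pi(q')\in\Pi_\sigma$, a contradiction. So $W_y^-+W_y^+$
restricts onto the space of all forms of degree $r$ on $V_y$.

\smallskip
The claim follows from the two steps, as $\dim T_r=\binom{m+\ell+r-1}{r}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $\F$ be $m$-critical and $r=d-1\ge2$. Lemma~\ref{lem:layers} and
Proposition~\ref{prop:packing} give
\[
  |\F|\ \le\ 2\binom{m+r}{r}\sum_{\ell=1}^m\rho_\ell,
  \qquad
  \rho_\ell:=\frac{\binom{m+\ell+r-1}{r}}{\binom{m+r}{r}\binom{\ell+r-1}{r}}
  =\prod_{i=1}^{\ell-1}\frac{i}{m+i}\Big(1+\frac{m}{r+i}\Big).
\]
The product decreases with $r$. Comparing with $r=2$, we get
\[
  \rho_\ell\ \le\ \frac{2}{(m+1)(m+2)}
  \Big(1+\frac m\ell\Big)\Big(1+\frac m{\ell+1}\Big).
\]
Let $H_m=\sum_{\ell=1}^m1/\ell$. Then $H_m\le\frac{11}{6}+\frac m4\le\frac{m+9}{4}$, and
\[
  \sum_{\ell=1}^m\Big(1+\frac m\ell\Big)\Big(1+\frac m{\ell+1}\Big)
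  \ =\ 2mH_m+\frac{m^3+m}{m+1}\ \le\ 2mH_m+m^2\ \le\ \frac{3m^2+9m}{2}.
\]
Thus $\sum_\ell\rho_\ell\le3$ and $|\F|\le6\binom{m+r}{r}=6\binom{k+d}{d-1}$.
\end{proof}

\subsection{Packings in the plane}

For $d=2$, a direct count over the diagonals of a polygon gives a sharper
inequality.

\begin{proposition}\label{prop:polygon}
Let $Y$ be an $\ell$-packing of an $m$-deep family in $\RR^2$ and let $t=|Y|$.
Then
\[
  |M(Y)|\ \le\ mt-\frac{\ell\,t(t-3)}{2}.
\]
\end{proposition}

\begin{proof}
For $t\le3$ this follows from $|M(Y)|\le mt$. Let $t\ge4$. By
Lemma~\ref{lem:supply}, $Y$ is the vertex set of a convex $t$-gon.

Let $(y,o)$ be an ordered pair of distinct non-adjacent vertices, and let $q$ be
the point of $\conv(Y\setminus y)$ on $[y,o]$ closest to $y$. Say that a member
$C$ \Def{serves} $(y,o)$ if it contains $y$ and misses $q$. By
Lemma~\ref{lem:supply}, each of the $t(t-3)$ pairs is served at least $\ell$
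times.

Suppose $C$ serves $(y,o)$. Then $C$ misses $o$. It cannot contain two vertices
strictly on opposite sides of the line through $y$ and $o$, since the segment
between them crosses $[y,o]$ at or beyond $q$. So, walking from $y$ around the
polygon in one of the two directions, all vertices up to and including $o$ are
missed by $C$.

A member that contains all vertices or no vertex serves no pair. For any other
member $C$, split $Y\setminus C$ into maximal runs of consecutive vertices. A
run of length $j$ accounts for at most $2(j-1)$ pairs: $y$ is the vertex next to
one of its two ends, and $o$ is a vertex of the run that is not adjacent to $y$.
Therefore each $C\in M(Y)$ serves at most $2(|Y\setminus C|-1)$ pairs. Since all
points of $Y$ are tight,
\[
  \ell\,t(t-3)\ \le\ \sum_{C\in M(Y)}2\big(|Y\setminus C|-1\big)
  \ =\ 2\big(mt-|M(Y)|\big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:plane}]
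Let $\F$ be $m$-critical, where we allow $m=1$. By~\eqref{eq:critical} there is
an inclusion-minimal set $Y$ of tight points with $M(Y)=\F$. It is a
$1$-packing. With $t=|Y|$, Proposition~\ref{prop:polygon} gives
\[
  |\F|\ \le\ \frac{t(2m+3-t)}{2}\ \le\ \frac{(m+1)(m+2)}{2}.
\]

An $\ell$-packing $Y$ of size $t$ has $|M(Y)|\ge\ell t$. So
Proposition~\ref{prop:polygon} also gives $p(\ell)\le2m/\ell+1$. By
Lemma~\ref{lem:layers},
\[
  |\F|\ \le\ m(2H_m+1)\ \le\ m(2\ln m+3). \qedhere
\]
\end{proof}

\section{Constructions and cores}\label{sec:lower}

\subsection{Large critical families}

We start with the lower bound in Theorem~\ref{thm:plane}.

\begin{example}\label{ex:polygon}
Let $m\ge2$ and $t=2m-1$. Let $Y=\{y_i:i\in\ZZ_t\}$ be the vertices of a convex
$t$-gon in cyclic order. Consider the $4m-2$ sets
\[
  A_i=\conv\{y_i,y_{i+1},\dots,y_{i+m-1}\},\qquad
  E_i=\conv(Y\setminus y_i)\qquad(i\in\ZZ_t).
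\]
Each vertex is missed by $m-1$ of the $A_i$ and by one $E_i$. We have
$A_i\cap A_{i+m}=\{y_i\}$, and the pairs $\{i,i+m\}$ form a cycle of length $t$.
For $x\notin Y$, the indices $i$ with $x\in A_i$ are independent in this cycle.
So there are at most $m-1$ of them, and $x$ is missed by at least $m$ of the
$A_i$. The family is therefore $m$-deep. Every member misses a vertex, so the
family is $m$-critical by~\eqref{eq:critical}.
\end{example}

In higher dimensions we use a grid of halfspaces that falls short of being
$m$-deep exactly on a union of orthants. In logarithmic coordinates these are
tropical sectors as in~\cite{LS}, and their apices are lattice points of a
simplex. Exponentiation puts the apices in convex position, so each orthant can
be given its own private halfspaces. The pattern of a common base together with
private members is that of the hypergraph example in Section~\ref{sec:intro}.

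\begin{proposition}\label{prop:grid}
Let $2\le u\le d$. There is an $m$-critical family of open halfspaces in
$\RR^d$ with at least $(d-u+1)\binom{k+u-1}{k}$ members.
\end{proposition}

\begin{proof}
Let $w=d-u$. Identify $\RR^d$ with the set of pairs $(x,z)$, where $x\in\RR^u$
and $z=(z_0,\dots,z_w)$ satisfies $\sum_sz_s=0$. Let
$\Lambda=\{a\in\ZZ_{\ge0}^u:\sum_ia_i=k\}$, so that
$|\Lambda|=\binom{k+u-1}{k}$. Consider the halfspaces
\begin{align*}
  B_{i,j}&=\{x_i<2^j\} && (1\le i\le u,\ 0\le j\le k),\\
  P_{a,s}&=\Big\{\sum_i2^{-a_i}x_i+z_s>u\Big\} && (a\in\Lambda,\ 0\le s\le w).
\end{align*}

We first check that this family is $m$-deep. Given $(x,z)$, let $b_i$ be the
number of $j\in\{0,\dots,k\}$ with $x_i\ge2^j$. The point is missed by
$\sum_ib_i$ of the sets $B_{i,j}$. Suppose that $\sum_ib_i=k-c$ with $c\ge0$.
Then $x_i<2^{b_i}$ for all $i$. Choose $s$ with $z_s\le0$. The point is missed
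by $P_{a,s}$ for every $a\in\Lambda$ with $a\ge b$, and there are
$\binom{c+u-1}{u-1}\ge c+1$ such $a$. In total it is missed at least $k+1$ times.

Next, fix $(a,s)$ and a small $\varepsilon>0$. Define $y=(x,z)$ by
\[
  x_i=(1-\varepsilon)2^{a_i},\qquad z_s=-2wu\varepsilon,\qquad
  z_{s'}=2u\varepsilon\quad(s'\ne s).
\]
Here $b=a$, so exactly $k$ of the $B_{i,j}$ miss $y$. Also $y\notin P_{a,s}$,
and $y\in P_{a,s'}$ for $s'\ne s$. For an integer $n$ we have $2^n\ge1+n$, and
$2^n\ge\frac32+n$ if $n<0$. Hence $\sum_i2^{a_i-a_i'}\ge u+\frac12$ for all
$a'\in\Lambda\setminus a$. For $\varepsilon$ small enough, $y$ therefore lies in
$P_{a',s'}$ for all such $a'$ and all $s'$.

So $y$ is tight and is missed by $P_{a,s}$. Every $m$-deep subfamily thus
contains all the sets $P_{a,s}$. Take an inclusion-minimal one.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $c_u=\binom{k+u-1}{k}$ for $u\ge1$ and $c_u=0$ for $u\le0$. This sequence is
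nondecreasing and
\[
  \Sigma\ :=\ c_1+\dots+c_d\ =\ \binom{k+d}{d-1}.
\]
The ratio $c_{u-1}/c_u$ is nondecreasing in $u\ge1$. Let $j\ge1$ be minimal with
$c_{d-j}<c_d/2$. Then $c_{u-j}\le c_u/2$ for all $u\le d$, and so
$\Sigma\le2jc_d$. For $u=d-j+1$ we obtain
\[
  (d-u+1)\,c_u\ \ge\ jc_d/2\ \ge\ \Sigma/4 .
\]
If $u\ge2$, apply Proposition~\ref{prop:grid}. If $u=1$, then $c_d\le2$ and
$\Sigma\le2d$. In this case Proposition~\ref{prop:grid} with $u=2$ gives at
least $d-1\ge\Sigma/4$ members.
\end{proof}

\subsection{Carath\'eodory numbers of cores}

For a finite set $X\subset\RR^d$ and a vector $y\ne0$, let
$X_y=\{x\in X:\langle x,y\rangle\ge0\}$. By the separation theorem,
$0\in\core_kX$ if and only if $|X_y|\ge m$ for all $y\ne0$.

\begin{proposition}\label{prop:core}
Let $d\ge2$. Then
\[
  (d+1)m\ \le\ f(d,k)\ \le\ \max\{(d+1)m,\ h(d-1,k)\}.
\]
Moreover, $f(d,k)\ge|\F|$ for every $m$-critical family $\F$ of open halfspaces
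in $\RR^{d-1}$.
\end{proposition}

\begin{proof}
For the upper bound, let $X$ be inclusion-minimal with $0\in\core_kX$. For each
$x\in X$ there is $y(x)\ne0$ with $x\in X_{y(x)}$ and $|X_{y(x)}|=m$.

If $0$ lies in the convex hull of the vectors $y(x)$, then it lies in the convex
hull of at most $d+1$ of them. Every point of $X$ has nonnegative inner product
with one of these, so $|X|\le(d+1)m$.

Otherwise we may scale the vectors $y(x)$ by positive factors so that they lie
in an affine hyperplane $A$ with $0\notin A$. The convex sets
$\{y\in A:\langle x,y\rangle<0\}$, for $x\in X$, form an $m$-deep family in
$A\cong\RR^{d-1}$. The points $y(x)$ are tight, so the family is $m$-critical
by~\eqref{eq:critical}. Hence $|X|\le h(d-1,k)$.

For the first lower bound, take a simplex with $0$ in its interior and put $m$
nonzero points on the ray through each vertex. Every closed halfspace with $0$
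on its boundary contains one of the rays, and each ray is the only one in some
such halfspace. So no point can be removed.

For the last claim, write each $C\in\F$ as
$\{y:\langle\alpha_C,y\rangle+\beta_C<0\}$, scaled so that the points
$(\alpha_C,\beta_C)\in\RR^d$ are distinct. Let $X$ consist of these points and
of $(0,-1),\dots,(0,-m)$. A vector $(y,\tau)\ne0$ with $\tau\le0$ has
nonnegative inner product with the last $m$ points. For $\tau>0$, the set
$X_{(y,\tau)}$ corresponds exactly to $M(y/\tau)$. Thus $0\in\core_kX$.
By~\eqref{eq:critical}, every subset of $X$ whose $k$-core contains $0$ includes
all the points $(\alpha_C,\beta_C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
For $d\ge4$, combine Proposition~\ref{prop:core} with Theorem~\ref{thm:main} in
dimension $d-1$, and note that
\[
  6\binom{m+d-2}{d-2}\ \ge\ 6m(d-2)\ \ge\ (d+1)m .
\]
For $d=3$, use the upper bounds of Theorem~\ref{thm:plane}, which were proved
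for all $m\ge1$. The exact values follow from $\binom{m+2}{2}\le4m$ for $m\le4$.
\end{proof}

\section{Further thoughts and questions}\label{sec:end}

\subsection{The logarithm in the plane}

The logarithm in Theorem~\ref{thm:plane} comes from adding the bounds
$p(\ell)=O(m/\ell)$ over all $\ell$. We know of no family that is close to
extremal for all $\ell$ simultaneously. Example~\ref{ex:polygon} meets Eckhoff's
bound for $m=2$ and $m=3$.

\begin{question}
Is $h(2,k)=4k+2$ for all $k\ge1$?
\end{question}

By Proposition~\ref{prop:core}, a positive answer would give $f(3,k)=4(k+1)$ for
all $k$.

\subsection{Constants}

Theorem~\ref{thm:main} leaves a factor of $24$. A factor of $2$ in it is spent
on treating lower and upper blockers separately.

\begin{question}
For fixed $d\ge3$, does $h(d,k)/k^{d-1}$ converge as $k\to\infty$? Is the growth
rate for halfspaces asymptotically the same as for arbitrary convex sets?
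\end{question}

\subsection{Other convexities}

Lemma~\ref{lem:layers} is purely combinatorial, and Lemma~\ref{lem:span} uses
only a sweep. The saving of one power of $k$ relies on vertex figures, and the
hypergraph example shows that it does not follow from the Helly number alone.

\begin{question}
Does the upper bound in Theorem~\ref{thm:main} hold for tropically convex sets,
or for all families whose nerve is $d$-Leray?
\end{question}

\end{document}
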